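\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}[thmx]{Corollary}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fx}{fx}

\title[Torsion homology growth beyond the rational rank]{Torsion homology growth of $S$-arithmetic groups beyond the rational rank}
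\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torsion and mod $p$ homology growth of an $S$-arithmetic group with $|S|\geq2$ vanish, along every Farber sequence, in all degrees below twice the rational rank. This doubles the range of Ab\'ert--Bergeron--Fr\k{a}czyk--Gaboriau. In particular, the conjectured vanishing below the rank holds for Chevalley groups over real quadratic rings of integers and over $\Z[1/p]$.
\end{abstract}

\maketitle

\section{Introduction}

An $S$-arithmetic group has two natural ranks. Let $K$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $\Gamma$ be an $S$-arithmetic subgroup of a connected semisimple $K$-group $\G$. The \emph{rational rank} $\rk_K\G$ governs the cusps of $\Gamma$. The \emph{$S$-rank}
\[\rk_S\G=\sum_{v\in S}\rk_{K_v}\G\]
is the dimension of a maximal flat in the space on which $\Gamma$ acts as a lattice. Both are relevant to the homology of finite index subgroups of $\Gamma$. We say that the \emph{homology growth of $\Gamma$ vanishes in degree $j$} if
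\[\lim_{n\to\infty}\frac{\dim_\F H_j(\Gamma_n;\F)}{|\Gamma:\Gamma_n|}=0\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\log|H_j(\Gamma_n;\Z)_{\tors}|}{|\Gamma:\Gamma_n|}=0\]
for every field $\F$ and every Farber sequence $(\Gamma_n)$ in $\Gamma$. Farber sequences are defined in Section~\ref{sec thin}; they include all descending chains of finite index normal subgroups with trivial intersection.

In characteristic zero the first limit is an $\ell^2$-Betti number and is well understood. The conjectures of Bergeron--Venkatesh \cite{BV} on torsion, and of Calegari--Emerton \cite{CE} on mod $p$ homology, concern congruence subgroups in all degrees. In low degrees they lead one to expect the following.

\begin{conjecture}\label{conj}
The homology growth of $\Gamma$ vanishes in every degree $j<\rk_S\G$.
\end{conjecture}

Degree one has been studied by Ab\'ert--Gelander--Nikolov \cite{AGN}, Fr\k{a}czyk--Mellick--Wilkens \cite{FMW} and, most recently, Slutsky \cite{Slutsky}. In higher degrees, Ab\'ert--Bergeron--Fr\k{a}czyk--Gaboriau proved that the homology growth of an arithmetic lattice vanishes in degrees $j<\rk_K\G$ \cite[Theorems~G and~H]{ABFG}. Their range is dictated by the connectivity of the rational Tits building, and they describe it as a natural stopping point of the method. When $\G$ is split it accounts for one $|S|$-th of the range in Conjecture~\ref{conj}. Much larger ranges are available for Shimura varieties \cite{Scholze,HJ}, but those results concern $\F_p$-coefficients in $p$-adic towers, and do not bound integral torsion.

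\begin{thmx}\label{thm main}
If $|S|\geq2$, then the homology growth of $\Gamma$ vanishes in every degree $j<2\rk_K\G$.
\end{thmx}

The hypothesis holds for the ring of integers of every number field other than $\Q$ and the imaginary quadratic fields. The bound cannot be raised in this generality, since the second Betti numbers of finite index subgroups of $\SL_2(\Z[1/p])$ grow linearly in the index (Remark~\ref{rem sharp}). When there are exactly two places we obtain the whole conjectured range for split groups.

\begin{corx}\label{cor chevalley}
Conjecture~\ref{conj} holds whenever $\G$ is $K$-split and $|S|=2$. In particular, if $R$ is $\Z[1/p]$ or the ring of integers of a real quadratic field, then the homology growth of $\SL_d(R)$ vanishes in degrees $j\leq2d-3$, and that of $\mathrm{Sp}_{2d}(R)$ vanishes in degrees $j\leq2d-1$.
\end{corx}

For comparison, the Tits building alone gives $j\leq d-2$ and $j\leq d-1$ respectively. Our next result also covers a single place. It shows that vanishing persists in degree $\rk_K\G$ whenever Conjecture~\ref{conj} says it should.

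\begin{thmx}\label{thm one more}
If $\rk_S\G>\rk_K\G$, then the homology growth of $\Gamma$ vanishes in every degree $j\leq\rk_K\G$.
\end{thmx}

The strategy is the one by which Andrew--Hughes--Kudlinska \cite{AHK} treat polynomially growing free-by-cyclic groups. They find an action whose stabilisers are simpler groups of the same kind, repeat until they reach groups with a normal copy of $\Z$, and pass the vanishing back up with the combination theorem of \cite{ABFG}. We replace their Bass--Serre trees by the join of two copies of the Tits building, and the degree of polynomial growth by the rational rank. The join is twice as highly connected as the building, and its new stabilisers are Levi subgroups. If $|S|\geq2$ these have infinite centre, so the process stops after one step. If $|S|=1$ we induct.

In general the join has infinitely many orbits of simplices, so the existing combination theorem does not apply to it. We prove a version with no cocompactness hypothesis. The argument is effective, and for principal congruence subgroups $\Gamma(\mathfrak a)$ of $\Gamma=\G(\OS)$ it gives the following rates.

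\begin{corx}\label{cor rates}
Let $j$ lie in the range of Theorem~\ref{thm main} or Theorem~\ref{thm one more}, and let $\F$ be a field. As $q=|\OS/\mathfrak a|$ tends to infinity,
\[\frac{\dim_\F H_j(\Gamma(\mathfrak a);\F)}{|\Gamma:\Gamma(\mathfrak a)|}=O\Big(\frac1{\log q}\Big),\qquad\frac{\log|H_j(\Gamma(\mathfrak a);\Z)_{\tors}|}{|\Gamma:\Gamma(\mathfrak a)|}=O\Big(\frac{\log\log q}{\log q}\Big).\]
For $\mathfrak a=p^n\OS$, where $p$ is a fixed prime lying below no place of $S$, the bounds improve to $O(p^{-n})$ and $O(np^{-n})$.
\end{corx}

Pairs of parabolic subgroups have been used for other purposes. Bader--Sauer \cite{BaderSauer} use opposite pairs to study unitary cohomology below the rank, and a double Tits building appears in work on Rognes' connectivity conjecture \cite{GKRW,MPW}.

We do not prove Conjecture~\ref{conj} in general. A third copy of the building cannot be added, because three parabolic subgroups in general position may have finite intersection. The following is the simplest case with three places that we leave open.

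\begin{question}
Let $K$ be a totally real cubic field. Does the homology growth of $\SL_2(\mathcal O_K)$ vanish in degree $2$?
\end{question}

\subsection*{Structure of the paper}
Section~\ref{sec background} collects what we need about $S$-arithmetic groups, and Proposition~\ref{prop action} describes their action on the join. Section~\ref{sec thin} is independent of arithmetic. There we introduce a property called thinness, prove a combination theorem for it, and show that it controls homology growth. The results above are deduced in Section~\ref{sec proofs}.

\section{Background on $S$-arithmetic groups}\label{sec background}

Let $\OS$ be the ring of $S$-integers of $K$. For a $K$-subgroup $\G\leq\GL_N$ put $\G(\OS)=\G(K)\cap\GL_N(\OS)$. A subgroup $\Gamma\leq\G(K)$ is \emph{$S$-arithmetic} if it is commensurable with $\G(\OS)$. This notion is independent of the embedding and invariant under conjugation by $\G(K)$. If $\mathbf H\leq\G$ is a $K$-subgroup, then $\Gamma\cap\mathbf H(K)$ is $S$-arithmetic in $\mathbf H$. We use three classical facts; see \cite[Chapters~4 and~5]{PR} and \cite[\S6]{BorelSerre}.

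\begin{enumerate}
\item[(F1)] The group $\OS^\times$ is finitely generated of rank $|S|-1$.
\item[(F2)] If $\G$ is reductive, then $\Gamma$ is of type $\mathsf{FP}_\infty$ and virtually torsion-free. In particular, if $\Gamma$ is infinite then it has an element of infinite order.
\item[(F3)] If $\G$ is connected, reductive and has no non-trivial $K$-characters, then $\Gamma$ is a lattice in $\prod_{v\in S}\G(K_v)$.
\end{enumerate}

For the induction we must allow $\G$ to be any connected reductive $K$-group. Write $r(\G)$ for the $K$-rank of its derived group. All parabolic subgroups will be defined over $K$, and we count $\G$ itself as parabolic. The following facts can be found in \cite[\S\S4--5]{BorelTits}. The maximal $K$-split tori of $\G$ are conjugate under $\G(K)$. Parabolic subgroups are connected and self-normalising. The intersection of two parabolic subgroups is connected, and contains the centraliser $Z_\G(\mathbf A)$ of some maximal $K$-split torus $\mathbf A$.

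Every parabolic subgroup containing $Z_\G(\mathbf A)$ has the form $\mathbf P(\lambda)$ for a cocharacter $\lambda$ of $\mathbf A$. Here the Lie algebra of $\mathbf P(\lambda)$ is the sum of those weight spaces of $\mathbf A$ whose weights $\beta$ satisfy $\langle\beta,\lambda\rangle\geq0$. The centraliser $Z_\G(\lambda)$ is a Levi subgroup of $\mathbf P(\lambda)$.

The simplices of the \emph{Tits building} $\Delta$ of $\G$ are the parabolic subgroups, ordered by reverse inclusion, with $\G$ as the empty simplex. A parabolic subgroup with Levi subgroup $\mathbf H$ is a simplex with $r(\G)-r(\mathbf H)$ vertices. By the Solomon--Tits theorem \cite[Theorem~4.73]{AB}, the complex $\Delta$ is $(r(\G)-2)$-connected, where $(-1)$-connected means non-empty.

\begin{lemma}\label{lem pairs}
Let $\mathbf P$ and $\mathbf Q$ be parabolic subgroups, not both equal to $\G$, and let $\mathbf H=\mathbf P\cap\mathbf Q$. Then one of the following holds.
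\begin{enumerate}
\item The group $\mathbf H$ has a normal $K$-subgroup isomorphic to $\mathbb G_a^m$ for some $m\geq1$.
\item There is a non-central cocharacter $\lambda$ of a maximal $K$-split torus of $\G$ such that $\mathbf P=\mathbf P(\lambda)$, $\mathbf Q=\mathbf P(-\lambda)$ and $\mathbf H=Z_\G(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We are in characteristic zero, so if the unipotent radical of $\mathbf H$ is non-trivial then its centre is a subgroup as in (1). Suppose instead that $\mathbf H$ is reductive. Choose a maximal $K$-split torus $\mathbf A$ with $Z_\G(\mathbf A)\leq\mathbf H$, and write $\mathbf P=\mathbf P(\lambda)$ and $\mathbf Q=\mathbf P(\mu)$.

A root $\beta$ of $\mathbf A$ occurs in the Lie algebra of $\mathbf H$ exactly when $\langle\beta,\lambda\rangle\geq0$ and $\langle\beta,\mu\rangle\geq0$. As $\mathbf H$ is reductive, the set of such roots is closed under negation. So if both numbers are non-negative, then both vanish. Applying this to $\beta$ and to $-\beta$ shows that, for every root, the two numbers either both vanish or have opposite signs. Hence $\mathbf Q=\mathbf P(-\lambda)$ and $\mathbf H=Z_\G(\lambda)$. If $\lambda$ were central we would have $\mathbf P=\mathbf Q=\G$.
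\end{proof}

The next proposition takes the place of the splitting of a free-by-cyclic group in \cite{AHK}.

\begin{prop}\label{prop action}
Let $\Gamma$ be an $S$-arithmetic subgroup of a connected reductive $K$-group $\G$ with $r=r(\G)\geq1$. The join $\Delta*\Delta$ is $(2r-2)$-connected. For the diagonal action of $\Gamma$, the stabiliser $\Gamma_\sigma$ of each non-empty simplex $\sigma$ fixes $\sigma$ pointwise and satisfies one of the following.
\begin{enumerate}
\item[(a)] It has an abelian normal subgroup containing an element of infinite order.
\item[(b)] We have $|S|=1$ and $\dim\sigma=2i-1$ for some $1\leq i\leq r$, and $\Gamma_\sigma$ is $S$-arithmetic in a connected reductive $K$-subgroup $\mathbf H$. Moreover $r(\mathbf H)=r-i$, and $\mathbf H$ contains the centraliser of a maximal $K$-split torus of $\G$.
\end{enumerate}
\end{prop}

\begin{proof}
The join of two $k$-connected complexes is $(2k+2)$-connected, which gives the first claim. A non-empty simplex $\sigma$ is a pair $(\mathbf P,\mathbf Q)\neq(\G,\G)$ of parabolic subgroups. Since these are self-normalising, $\Gamma_\sigma=\Gamma\cap\mathbf H(K)$ where $\mathbf H=\mathbf P\cap\mathbf Q$. Each vertex of $\sigma$ is a parabolic subgroup containing $\mathbf P$ or $\mathbf Q$, and so is fixed by $\Gamma_\sigma$.

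In the first case of Lemma~\ref{lem pairs}, the intersection of $\Gamma$ with $\mathbb G_a^m(K)$ is commensurable with $\OS^m$. It is an infinite torsion-free abelian normal subgroup of $\Gamma_\sigma$, so (a) holds.

In the second case, the image of $\lambda$ is a copy of $\mathbb G_m$ which is central in $\mathbf H$. Its intersection with $\Gamma$ is commensurable with $\OS^\times$. If $|S|\geq2$, then (a) holds by (F1). Otherwise put $i=r-r(\mathbf H)$. As $\mathbf H$ is a Levi subgroup of both $\mathbf P$ and $\mathbf Q$, each of them is a simplex of $\Delta$ with $i\geq1$ vertices. Thus $\dim\sigma=2i-1$ and (b) holds.
\end{proof}

We also need to know that the induction for Theorem~\ref{thm one more} ends at an infinite group.

\begin{lemma}\label{lem kernel}
Let $\G$ be semisimple with $\rk_S\G>\rk_K\G$, and let $\mathbf A$ be a maximal $K$-split torus. Then the $S$-arithmetic subgroups of $Z_\G(\mathbf A)$ are infinite.
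\end{lemma}

\begin{proof}
Put $r=\dim\mathbf A=\rk_K\G$. The group $Z_\G(\mathbf A)$ is an almost direct product $\mathbf A\mathbf M$, where $\mathbf M$ is connected, reductive and $K$-anisotropic. A maximal $K_v$-split torus containing $\mathbf A$ lies in $Z_\G(\mathbf A)$, so $\rk_{K_v}\mathbf M=\rk_{K_v}\G-r$. If this is positive for some $v\in S$, then $\prod_{v\in S}\mathbf M(K_v)$ is non-compact, and $\mathbf M(\OS)$ is infinite by (F3). If not, then $|S|\,r=\rk_S\G>r$. In that case $r\geq1$ and $|S|\geq2$, so $\mathbf A(\OS)$ is infinite by (F1).
\end{proof}

\section{Building on an unbounded plot}\label{sec thin}

For a finite index subgroup $\Lambda$ of a group $\Gamma$ and $\gamma\in\Gamma$, let $\fx_\gamma(\Lambda)$ be the proportion of points of $\Lambda\backslash\Gamma$ fixed by $\gamma$. A sequence $(\Gamma_n)$ of finite index subgroups is a \emph{Farber sequence} \cite{Farber} if $\fx_\gamma(\Gamma_n)\to0$ for all $\gamma\neq1$.

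The cheap rebuilding property of \cite{ABFG} asks for small models of the classifying spaces of the $\Gamma_n$. We ask for less, namely that their chain complexes be homotopy retracts of small complexes in a range of degrees. Collapsing long cycles and then applying Gabber's estimate is the method of \cite{ABFG}. Formulations in terms of chain complexes appear in \cite{OkunSchreve} and \cite{LLMSU}, and the latter also uses homotopy retracts. What we add is a notion which can be checked with no finiteness assumption on the action or its stabilisers.

Chain complexes consist of left $\Z\Gamma$-modules and are non-negatively graded unless we say otherwise. A chain map is \emph{$\alpha$-connected} if its mapping cone has no homology in degrees at most $\alpha$. Equivalently, it is bijective on $H_j$ for $j<\alpha$ and surjective on $H_\alpha$. Such maps are closed under composition. We use the following standard fact.
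\begin{enumerate}
\item[($*$)] Let $g\colon D\to C$ be $\alpha$-connected, and let $B$ be a bounded below complex of free modules which vanishes above degree $\alpha$. Then every chain map $B\to C$ factors through $g$ up to homotopy.
\end{enumerate}
Indeed, the composite map from $B$ to the cone of $g$ is null-homotopic, by induction on the degree.

A \emph{tower} is a complex $D$ of free modules with a homogeneous basis divided into pairs $(x_i,y_i)$, indexed by a well-ordered set, such that $\deg y_i=\deg x_i+1$ and
\[\partial x_i\in D^{<i},\qquad\partial y_i\in(a_i-1)x_i+D^{<i}.\]
Here $a_i\in\Gamma$ is an element of infinite order, and $D^{<i}$ is the span of the pairs preceding $i$. The boundary of a pair involves only finitely many earlier pairs. By transfinite induction, every finite subset of a tower therefore lies in a subcomplex spanned by finitely many pairs.

A complex $C$ is \emph{$\alpha$-thin} if there is an $\alpha$-connected chain map from a tower to $C$. A group is \emph{$\alpha$-thin} if its trivial module $\Z$, placed in degree zero, is $\alpha$-thin. The condition becomes weaker as $\alpha$ decreases, and is empty for $\alpha<0$.

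If $a\in\Gamma$ has infinite order, then the tower with a single pair, in degrees $0$ and $1$ and with $\partial y=(a-1)x$, is a free resolution of $\Z[\Gamma/\langle a\rangle]$. So every group with an element of infinite order is $0$-thin, and an infinite cyclic group is $\alpha$-thin for all $\alpha$.

\begin{lemma}\label{lem extension}
Let $0\to C'\to C\to C''\to0$ be an exact sequence of complexes. If $C'$ and $C''$ are $\alpha$-thin, then so is $C$.
\end{lemma}

\begin{proof}
Choose $\alpha$-connected maps $f'\colon D'\to C'$ and $f''\colon D''\to C''$ from towers. The pairs of $D''$ with $\deg x_i\leq\alpha$ span a subcomplex which contains everything of degree at most $\alpha$. Its inclusion is $\alpha$-connected, so we may assume that $D''$ vanishes above degree $\alpha+1$.

Lift $f''$ to a map of graded modules $s_0\colon D''\to C$. Then $\theta=\partial s_0-s_0\partial$ takes values in $C'$, has degree $-1$, and anticommutes with $\partial$. It is therefore a chain map to $C'$ from the desuspension of $D''$, which vanishes above degree $\alpha$. By ($*$) there are maps $\tau\colon D''\to D'$ of degree $-1$ and $k\colon D''\to C'$ of degree $0$ such that
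\[\partial\tau+\tau\partial=0,\qquad\theta=f'\tau+\partial k-k\partial.\]
The map $s=s_0-k$ also lifts $f''$, and satisfies $\partial s-s\partial=f'\tau$.

Give $D=D'\oplus D''$ the differential $\partial(u',u'')=(\partial u'+\tau u'',\partial u'')$. It is a tower if we list the pairs of $D'$ before those of $D''$. The formula $f(u',u'')=f'u'+su''$ defines a chain map $D\to C$. Its cone is an extension of the cones of $f'$ and $f''$, so $f$ is $\alpha$-connected.
\end{proof}

We can now prove the analogue of the combination theorem \cite[Theorem~F]{ABFG}.

\begin{thm}\label{thm combination}
Let $\alpha\geq0$ and let $\Gamma$ act cellularly on an $(\alpha-1)$-connected CW complex $X$, so that the stabiliser of each cell fixes it pointwise. Suppose that for every $j\leq\alpha$ the stabiliser of each $j$-cell is $(\alpha-j)$-thin. Then $\Gamma$ is $\alpha$-thin.
\end{thm}

\begin{proof}
Induction from a subgroup is exact and takes towers to towers. Shifts and direct sums of towers are also towers. Hence for $j\leq\alpha$ the module $C_j(X)=\bigoplus_\sigma\Z[\Gamma/\Gamma_\sigma]$, placed in degree $j$, is an $\alpha$-thin complex. Applying Lemma~\ref{lem extension} to the skeleta in turn shows that the cellular chain complex of $X^{(\alpha)}$ is $\alpha$-thin. Its augmentation to $\Z$ is $\alpha$-connected, since $X$ is $(\alpha-1)$-connected.
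\end{proof}

\begin{corollary}\label{cor normal}
If $\Gamma$ has an abelian normal subgroup $A$ containing an element $a$ of infinite order, then $\Gamma$ is $\alpha$-thin for all $\alpha$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm combination} to the action of $A$ on a contractible free $A/\langle a\rangle$-complex, and then to the action of $\Gamma$ on a contractible free $\Gamma/A$-complex.
\end{proof}

A finiteness assumption enters only now, and only for the ambient group.

\begin{thm}\label{thm growth}
Let $\alpha\geq0$ and let $\Gamma$ be an $\alpha$-thin group of type $\mathsf{FP}_{\alpha+1}$. There are a constant $\kappa$ and a finite non-empty set $\Sigma\subset\Gamma$ of elements of infinite order with the following property. Let $\Lambda\leq\Gamma$ have finite index and put
\[\delta=\delta(\Lambda)=\max_{a\in\Sigma}\frac{|\Lambda\backslash\Gamma/\langle a\rangle|}{|\Gamma:\Lambda|}.\]
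Then for every $j\leq\alpha$ and every field $\F$,
\[\frac{\dim_\F H_j(\Lambda;\F)}{|\Gamma:\Lambda|}\leq\kappa\delta,\qquad\frac{\log|H_j(\Lambda;\Z)_{\tors}|}{|\Gamma:\Lambda|}\leq\kappa\delta\Big(1+\log\frac1\delta\Big).\]
\end{thm}

\begin{proof}
\emph{Step 1: passing to a finite tower.} Let $P\to\Z$ be a free resolution which is finitely generated in degrees at most $\alpha+1$. Write $P_{\leq k}$ for the subcomplex consisting of the modules of degree at most $k$. An $\alpha$-connected map from a tower $D$ to $\Z$ lifts to an $\alpha$-connected map $g\colon D\to P$. By ($*$) there are a chain map $f\colon P_{\leq\alpha}\to D$ and a map $h\colon P_{\leq\alpha}\to P$ of degree one with
\begin{equation}\label{eq retract}
1-gf=\partial h+h\partial\qquad\text{on }P_{\leq\alpha}.
\end{equation}
As $P_{\leq\alpha}$ is finitely generated, the image of $f$ lies in a subcomplex $D_0$ spanned by finitely many pairs. List them in order as $(x_1,y_1),\dots,(x_m,y_m)$, where we may take $m\geq1$. Put $\Sigma=\{a_1,\dots,a_m\}$.

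Form a complex $E$ by adding to $D_0$ a copy $\{\hat p:p\in P_{\alpha+1}\}$ of $P_{\alpha+1}$ in degree $\alpha+1$, with $\partial\hat p=f(\partial p)$. Extend $f$ and $g$ by $f(p)=\hat p$ and $g(\hat p)=p-h\partial p$. Applying \eqref{eq retract} to $\partial p$ gives $\partial g(\hat p)=gf(\partial p)=g(\partial\hat p)$. So we have chain maps
\[P_{\leq\alpha+1}\xrightarrow{\ f\ }E\xrightarrow{\ g\ }P\]
for which \eqref{eq retract} still holds. Put $V=\Z\otimes_{\Z\Lambda}E$. It follows that, for $j\leq\alpha$ and $R=\Z$ or $\F$, the group $H_j(\Lambda;R)$ is a direct summand of $H_j(V\otimes R)$. Note that $E$ does not depend on $\Lambda$.

\smallskip
\emph{Step 2: collapsing along orbits.} Write $\Omega=\Lambda\backslash\Gamma$ and $n=|\Omega|$. Put $c=\delta n$ and $T=\lceil1/\delta\rceil$. The free abelian group $V$ has a basis of elements $\omega z$, where $\omega\in\Omega$ and $z$ runs over the finite basis of $E$. For a homomorphism between based free abelian groups, let $\|\cdot\|$ be the largest $\ell^1$-norm of the image of a basis element. This norm is submultiplicative.

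Let $\partial_0\colon V\to V$ send $\omega y_i$ to $\omega a_ix_i-\omega x_i$ and kill all other basis elements. There is a constant $C\geq1$, depending only on $E$, which bounds both $\|\partial\|$ and $\|\partial-\partial_0\|$.

For each $i$, choose a set of \emph{$i$-marked} points in $\Omega$ so that every point has the form $\omega a_i^k$ with $\omega$ an $i$-marked point and $0\leq k<T$. An $\langle a_i\rangle$-orbit of size $\ell$ needs $\lceil\ell/T\rceil$ marked points, and there are at most $c$ orbits. So we can do this with at most $n/T+c\leq2c$ marked points. Decompose $V=X\oplus Y\oplus V'$ as follows:
\begin{itemize}
\item $X$ is spanned by the $\omega x_i$ for which $\omega$ is not $i$-marked;
\item $Y$ is spanned by the $\omega y_i$ for which $\omega a_i$ is not $i$-marked;
\item $V'$ is spanned by the remaining basis elements.
\end{itemize}
Then $X$ and $Y$ have the same rank, and $V'$ has rank at most $2mc$ in each degree $j\leq\alpha$.

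Consider $\phi=\pr_X\circ\,\partial\colon Y\to X$, and write $\phi=\phi_0+\phi_1$ with $\phi_0=\pr_X\circ\,\partial_0$. Given a basis element $\omega'x_i$ of $X$, write $\omega'=\omega a_i^k$ with $\omega$ an $i$-marked point and $k\geq1$ minimal. Then $k<T$, the elements $\omega a_i^ly_i$ with $0\leq l<k$ lie in $Y$, and
\[\omega'x_i=\phi_0\big(\omega y_i+\omega a_iy_i+\dots+\omega a_i^{k-1}y_i\big).\]
Thus $\phi_0$ is onto, and hence an isomorphism, with $\|\phi_0^{-1}\|\leq T$. The map $\phi_0$ preserves the index $i$, whereas $\phi_1$ strictly lowers it by the definition of a tower. So $(\phi_0^{-1}\phi_1)^m=0$, and $\phi$ is invertible with
\[\phi^{-1}=\sum_{k=0}^{m-1}(-\phi_0^{-1}\phi_1)^k\phi_0^{-1},\qquad\|\phi^{-1}\|\leq m(CT)^m.\]

Since $\phi$ is an isomorphism, $\partial$ is injective on $Y$ and $V=V'\oplus Y\oplus\partial Y$. The subcomplex $Y\oplus\partial Y$ is contractible. So $V$ has the same homology, with any coefficients, as the quotient complex. We identify this quotient with $V'$, where the differential becomes
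\[\partial'=\pr_{V'}\circ\,(\partial-\partial\phi^{-1}\pr_X\partial).\]
Hence $\|\partial'\|\leq B$, where $B=C+C^2m(CT)^m$.

\smallskip
\emph{Step 3: the estimates.} Let $j\leq\alpha$. By Steps 1 and 2,
\[\dim_\F H_j(\Lambda;\F)\leq\operatorname{rank}V'_j\leq2m\delta n.\]
For the torsion we use Gabber's argument \cite{Soule}. The torsion subgroup of $H_j(V')$ embeds in that of the cokernel of $\partial'\colon V'_{j+1}\to V'_j$. If this map has rank $\rho$, then the order of the latter group divides every $\rho\times\rho$ minor of its matrix. Some such minor is non-zero, and by Hadamard's inequality its absolute value is at most $B^\rho$. As $\rho\leq\operatorname{rank}V_j'$, we obtain
\[\log|H_j(\Lambda;\Z)_{\tors}|\leq2m\delta n\log B.\]
Finally $T\leq2/\delta$, so $\log B$ is at most $1+\log(1/\delta)$ times a constant depending only on $C$ and $m$.
\end{proof}

\begin{corollary}\label{cor vanishing}
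The homology growth of an $\alpha$-thin group of type $\mathsf{FP}_{\alpha+1}$ vanishes in every degree $j\leq\alpha$.
\end{corollary}

\begin{proof}
Let $(\Gamma_n)$ be a Farber sequence, let $a\in\Sigma$, and fix an integer $L\geq1$. Every point of an $\langle a\rangle$-orbit of size less than $L$ is fixed by $a^k$ for some $1\leq k<L$. Therefore
\[\frac{|\Gamma_n\backslash\Gamma/\langle a\rangle|}{|\Gamma:\Gamma_n|}\leq\frac1L+\sum_{k=1}^{L-1}\fx_{a^k}(\Gamma_n).\]
The sum tends to zero because $a$ has infinite order. As $L$ was arbitrary, $\delta(\Gamma_n)\to0$, and Theorem~\ref{thm growth} applies.
\end{proof}

\section{Proof of the main theorems}\label{sec proofs}

\begin{prop}\label{prop main}
Let $\Gamma$ be an $S$-arithmetic subgroup of a connected reductive $K$-group $\G$. Let $r=r(\G)$ and let $\mathbf A$ be a maximal $K$-split torus of $\G$.
\begin{enumerate}
\item If $|S|\geq2$, then $\Gamma$ is $(2r-1)$-thin.
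\item If the $S$-arithmetic subgroups of $Z_\G(\mathbf A)$ are infinite, then $\Gamma$ is $r$-thin.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we may assume that $r\geq1$. By Proposition~\ref{prop action}, the group $\Gamma$ acts on the $(2r-2)$-connected complex $\Delta*\Delta$ and every stabiliser is of type (a). These stabilisers are $\alpha$-thin for all $\alpha$ by Corollary~\ref{cor normal}. Now apply Theorem~\ref{thm combination} with $\alpha=2r-1$.

We prove (2) by induction on $r$. The hypothesis does not depend on the choice of $\mathbf A$, since all choices are conjugate under $\G(K)$.

\smallskip
\noindent\textbf{Base case:} \emph{$r=0$.}

Here $\mathbf A$ is central, so $Z_\G(\mathbf A)=\G$ and $\Gamma$ is infinite. By (F2) it has an element of infinite order, and so it is $0$-thin.

\smallskip
\noindent\textbf{Induction step:} \emph{$r\geq1$.}

The complex $\Delta*\Delta$ is $(r-1)$-connected, as $2r-2\geq r-1$. Stabilisers of type (a) in Proposition~\ref{prop action} are again $\alpha$-thin for all $\alpha$. Let $\sigma$ be a simplex of type (b), with $i$ and $\mathbf H$ as in that proposition. The group $\mathbf H$ contains $Z_\G(\mathbf A')$ for some maximal $K$-split torus $\mathbf A'$ of $\G$. Then $\mathbf A'$ is a maximal $K$-split torus of $\mathbf H$ and $Z_{\mathbf H}(\mathbf A')=Z_\G(\mathbf A')$, so $\mathbf H$ inherits the hypothesis of (2). By induction, $\Gamma_\sigma$ is $(r-i)$-thin. Since $i\geq1$, we have
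\[r-i\geq r-(2i-1)=r-\dim\sigma.\]
Thus Theorem~\ref{thm combination} applies with $\alpha=r$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm main} and~\ref{thm one more}]
The group $\Gamma$ is of type $\mathsf{FP}_\infty$ by (F2), and $r(\G)=\rk_K\G$ because $\G$ is semisimple. Theorem~\ref{thm main} follows from Proposition~\ref{prop main}(1) and Corollary~\ref{cor vanishing}. Theorem~\ref{thm one more} follows in the same way from Proposition~\ref{prop main}(2), whose hypothesis is supplied by Lemma~\ref{lem kernel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor chevalley}]
A $K$-split group has the same rank over every completion. So $\rk_S\G=2\rk_K\G$ when $|S|=2$, and we apply Theorem~\ref{thm main}. The groups $\SL_d$ and $\mathrm{Sp}_{2d}$ have ranks $d-1$ and $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor rates}]
Let $\Sigma$ be given by Theorem~\ref{thm growth}. The subgroup $\Gamma(\mathfrak a)$ is normal, so $1/\delta(\Gamma(\mathfrak a))$ is the least order modulo $\mathfrak a$ of an element of $\Sigma$. The function $\delta(1+\log(1/\delta))$ is increasing on $(0,1]$. It therefore suffices to bound from below the order $k$ modulo $\mathfrak a$ of a fixed matrix $a\in\GL_N(\OS)$ of infinite order.

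Some entry $u$ of $a^k-1$ is non-zero, and it lies in $\mathfrak a$. Using normalised absolute values, we have
\[q\leq|\OS/u\OS|=\prod_{v\in S}|u|_v\leq M^k\]
for a constant $M>1$ depending only on $a$. Hence $k\geq\log q/\log M$, which gives the first pair of bounds.

For the second pair, choose a positive power $b$ of $a$ with $b\equiv1\pmod{p^2}$. Write $b=1+p^eU$, where $e\geq2$ and $U$ is a matrix over $\OS$ which is non-zero modulo $p$. The binomial theorem gives $b^{p^l}\equiv1+p^{e+l}U\pmod{p^{e+l+1}}$ for all $l\geq0$. So for $n\geq e$ the order of $b$ modulo $p^n$ is $p^{n-e}$, and the order of $a$ is at least as large.
\end{proof}

\begin{remark}\label{rem sharp}
The group $\SL_2(\Z[1/p])$ is an amalgam of two copies of $\SL_2(\Z)$ over a subgroup of index $p+1$. It therefore has virtual cohomological dimension at most $2$ and Euler characteristic $(p-1)/12$. So the second Betti number of a torsion-free subgroup of index $n$ is at least $n(p-1)/12-1$, and Theorem~\ref{thm main} fails in degree $2\rk_K\G=2$. The virtually free group $\SL_2(\Z)$ shows that the hypotheses of Theorems~\ref{thm main} and~\ref{thm one more} cannot be dropped.
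\end{remark}

\end{document}
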